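\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\dep}{\mathrm{dp}}

\title[Minimal higher order accumulation points]{The Minimal Higher Order Accumulation Points of Volumes of Normal Stable Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $k\geq1$, we compute the smallest $k$-th order accumulation point of the volumes of normal stable surfaces. These numbers increase to $\frac1{42}$, which is therefore the smallest infinite accumulation point. We also characterize the accumulation points of each order, finite or infinite, in terms of non-klt centers. This answers two questions of Shao.
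\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is $\mathbb C$. By a \emph{stable pair} we mean a normal projective lc surface pair $(X,B)$ with $B$ reduced, possibly zero, and $K_X+B$ ample. Let $\Vol(2,\{0,1\})$ be the set of volumes $(K_X+B)^2$ of stable pairs, and let $\Vol(2,\{0\})$ be the subset obtained from normal stable surfaces, that is, from $B=0$. Both sets are well ordered \cite{Ale94}. We write $\Vol^{(k)}(2,\cC)$ for the $k$-th derived set, and $\Vol^{(\infty)}(2,\cC)$ for the intersection of all derived sets. Elements of the latter are called \emph{infinite accumulation points}.

Alexeev and W.~Liu \cite[Theorem 1.1]{AL19b} described the first derived set in terms of non-klt centers. J.~Liu and W.~Liu \cite{LL} proved that its minimum is $\frac1{825}$. They built on the theorem of J.~Liu and Shokurov \cite{LSho} that the volume $\frac1{462}$ found in \cite{AL19a} is minimal when $B\neq0$. Shao \cite{Sha} discovered that infinite accumulation points exist. They arise from the class $\cS'$ of stable pairs whose boundary contains a zero-dimensional non-klt center.

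\begin{question}[{\cite[Questions 4.2 and 4.3]{Sha}}]\label{ques}
Is each element of $\Vol^{(\infty)}(2,\{0\})$ the volume of a pair in $\cS'$? What is the value of $m_2:=\min\Vol^{(\infty)}(2,\{0\})$?
\end{question}

J.~Liu and Shao \cite[Theorem 1.3]{LSha} showed that the minimal volume in $\cS'$ is $\frac1{42}$, that a unique pair attains it, and that $m_2\leq\frac1{42}$. We answer both parts of Question~\ref{ques}, and we determine the minimum of every derived set. Put
\[
\mu_1:=\frac1{825},\quad \mu_2:=\frac1{462},\quad \mu_3:=\frac1{264},\quad
\mu_k:=\frac{k-1}{42(k+5)}\quad(4\leq k\leq8),
\]
\[
\mu_k:=\begin{cases}
\dfrac1{42}-\dfrac1{(k+4)(k+5)}&\text{if $k\geq9$ is odd},\\[8pt]
\dfrac1{42}-\dfrac1{(k+3)(k+5)}&\text{if $k\geq10$ is even}.
\end{cases}
\]
Thus $\mu_4,\dots,\mu_9$ are $\frac1{126},\frac1{105},\frac5{462},\frac1{84},\frac1{78},\frac5{273}$. The sequence is strictly increasing with limit $\frac1{42}$.

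\begin{theorem}\label{thm:main}
Let $\cC=\{0\}$ or $\{0,1\}$. Then
\[
\min\Vol^{(k)}(2,\cC)=\mu_k\quad\text{for every }k\geq1,\qquad
\min\Vol^{(\infty)}(2,\cC)=\frac1{42}.
\]
In particular, $m_2=\frac1{42}$.
\end{theorem}

The case $k=1$ is due to \cite{LL,LSho}. The minimum of $\Vol(2,\{0\})$ itself is not considered here.

The proof uses an invariant $\dep(X,B)\in\bZ_{\geq0}\cup\{\infty\}$, the \emph{depth}, given by an explicit formula in the differents on the non-klt centers (Definition~\ref{def:depth}). It is infinite exactly on $\cS'$. For example, a rational boundary curve through three plt points of indices $2,3,m$ contributes $m-5$.

\begin{theorem}\label{thm:criterion}
Let $1\leq k\leq\infty$. Then $\Vol^{(k)}(2,\{0,1\})$ is the set of volumes of stable pairs of depth at least $k$. The set $\Vol^{(k)}(2,\{0\})$ consists of the volumes of such pairs whose boundary components all have geometric genus at most one.
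\end{theorem}

For $k=1$ this is the criterion of Alexeev and W.~Liu for these two coefficient sets. For $k=\infty$ it answers the first part of Question~\ref{ques} affirmatively. The next theorem extends the result of J.~Liu and Shao from infinite to finite depth.

\begin{theorem}\label{thm:volume}
For every integer $k\geq1$, the minimal volume of a stable pair of depth at least $k$ is $\mu_k$. For $k\geq4$, exactly one isomorphism class of such pairs has volume $\mu_k$.
\end{theorem}

\medskip
\noindent\textit{Sketch of the proof.}
Section~2 fixes the notation, states the results that we quote, and defines the depth.

In Section~3, we prove Theorem~\ref{thm:criterion}. A toric extraction, as in \cite{AL19b,Sha}, lowers a finite depth by one at an arbitrarily small cost in volume. Conversely, we show that almost all members of a suitable subsequence of a convergent sequence of pairs are dominated by pairs of the limit volume and of larger or infinite depth. This adapts the reduction to a fixed log smooth family from \cite{Ale94,HMX13,AL19b}.

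In Section~4, we reduce the lower bound to the case in which the non-klt locus is one rational curve with indices $(2,3,m)$ or $(2,4,m)$. We lift sections from non-klt centers, following an idea of Koll\'ar \cite{Kol94}, and we use pseudo-effective thresholds as in \cite{LSho,LL,LSha}.

In Section~5, we construct pairs of volume $\mu_k$. For $k\geq4$ they come from the nodal pair of type $(A_2^6)$ on $\bP(1,2,3)$, which also produces the minimal pair of \cite{LSha}.

In Section~6, we treat the two remaining series. For large $m$ the pseudo-effective threshold alone does not give the optimal bound, so we follow the whole MMP with scaling of $B$. Either the degrees on $B$ along this MMP force the volume to be large, or $B^2$ becomes large enough to identify $X$ as a modification of one of two explicit models. One model gives a larger volume. On the other, the problem becomes an inequality for lattice polygons. Section~7 assembles the proofs.

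\section{Preliminaries}

We follow \cite{KM98,Kol13}, and we freely use the classification of lc surface germs and the MMP for lc surfaces \cite{Fuj}. Log discrepancies are denoted by $a(F,X,B)$. A curve and its strict transforms carry the same name.

\subsection{Stable pairs and their models}

For a stable pair $(X,B)$, we write $L$ for $K_X+B$ and for its pullbacks. On a normal projective surface $S$ birational to $X$, put
\[
\Delta_S:=\sum_{C\subset S}\bigl(1-a(C,X,B)\bigr)C,\qquad L_S:=K_S+\Delta_S.
\]
The negativity lemma on a common resolution gives
\begin{equation}\label{eq:trace}
L_S^2\geq L^2,\qquad L_S\cdot C\geq L\cdot C\geq0,\qquad a(F,S,\Delta_S)<1
\end{equation}
for every curve $C\subset S$ and every curve $F\subset X$ that is exceptional over $S$.

For a nonzero rational $n$-canonical form $\omega$, set $A_F(\omega):=1+\ord_F(\omega)/n$. Such a form lies in the log canonical ring $R(S,\Delta)$ of a pair if and only if $A_F(\omega)\geq a(F,S,\Delta)$ for all divisors $F$ over $S$, and it suffices to test the curves on $S$. For a stable pair, $a(F,X,B)$ is the minimum of $A_F$ on $R(X,B)$.

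Given stable pairs with the same function field, we say that $(X',B')$ \emph{dominates} $(X,B)$ if $R(X,B)\subseteq R(X',B')$. Equivalently, $L'-L\geq0$ on a common resolution. By the Hodge index theorem, $L^2<L'^2$ in this case, unless the pairs coincide.

\begin{lemma}\label{lem:anti}
Let $C$ be an integral curve of arithmetic genus one on a smooth projective rational surface, with $C^2>0$. After successively contracting $(-1)$-curves disjoint from $C$, we have $C\sim-K$.
\end{lemma}

\begin{proof}
By Riemann--Roch, $K+C\sim D\geq0$. As $D\cdot C=0$, the divisor $D$ is disjoint from $C$. If $D\ne0$, then $D^2<0$, so some component $G$ satisfies $K\cdot G=D\cdot G<0$. It is a $(-1)$-curve.
\end{proof}

\subsection{Boundedness and gaps}

\begin{theorem}\label{thm:bounded}
\begin{enumerate}
\item \cite{Ale94} The set $\Vol(2,\{0,1\})$ satisfies the DCC. Stable pairs of a fixed volume are bounded, and so is the Cartier index of $K_X+B$.
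\item \cite[Theorem 3.1]{HMX13}, \cite[Theorem 1.3]{HMX14} Let $(X_i,B_i)$ be stable pairs of bounded volume. After passing to a subsequence, $X_i$ is birational to a fiber $(Z_i,D_i)$ of one projective log smooth family, in such a way that every curve on $Z_i$ not in $D_i$ is a curve on $X_i$ not in $B_i$. We may assume that the base is smooth and connected and that all strata have irreducible fibers.
\item \cite[Theorem 1.8(3)]{HMX13} The log canonical volume is constant in a projective log smooth family of lc pairs over a smooth connected base.
\end{enumerate}
\end{theorem}

For a stable pair with $B\neq0$, let $\tau$ be the largest $t\leq1$ such that $L-tB$ is pseudo-effective. Then $L^2\geq\tau L\cdot B$.

\begin{theorem}\label{thm:gaps}
\begin{enumerate}
\item \cite[Corollary 3.3]{Pro} If $(S,T+bD)$ is an lc surface pair with $T+D$ reduced, $D$ $\bQ$-Cartier and $b>\frac56$, then $(S,T+D)$ is lc.
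\item \cite[Theorem 7.7]{LSho}, \cite[Theorem 2.6]{LL} Either $\tau\geq\frac1{11}$, or $\tau=\frac1{13}$ and $B$ is a smooth rational curve containing only cyclic quotient singularities of order at most $5$.
\item \cite[Theorem 3.1(2) and Lemma 3.11]{LSho} Let $(W,\Delta)$ be a projective klt surface pair with $K_W+\Delta\equiv0$, where $\Delta\neq0$ has all coefficients greater than $\frac67$. Then $\Delta$ has one component. If $\rho(W)=1$, this curve is smooth, or it is rational with one node, which is a smooth point of $W$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:known}
Let $(X,B)$ be a stable pair.
\begin{enumerate}
\item \cite[Theorem 1.1 and Corollary 1.2]{LL} If $B=0$ and $X$ is not klt, then $L^2\geq\frac1{825}$. Moreover, $\frac1{825}\in\Vol^{(1)}(2,\{0\})$.
\item \cite[Theorem 1.4]{LSho}, \cite{AL19a} If $B\neq0$, then $L^2\geq\frac1{462}$. Equality holds for a pair with $B$ a smooth rational curve.
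\item \cite[Theorem 1.3]{LSha} If $(X,B)\in\cS'$, then $L^2\geq\frac1{42}$.
\end{enumerate}
\end{theorem}

\subsection{Signatures and depth}

Let $C$ be an lc place of a stable pair, regarded as a smooth curve of genus $g$ on a log resolution. Adjunction gives
\[
L|_C=K_C+\sum_{i=1}^r\Bigl(1-\frac1{m_i}\Bigr)p_i,\qquad 2\leq m_1\leq\dots\leq m_r\leq\infty,
\]
where each $m_i$ is an integer or $\infty$. We call $m_i$ the \emph{index} at $p_i$ and $(g;m_1,\dots,m_r)$ the \emph{signature} of $C$. All other points have index $1$. We omit $g$ when it is zero, and we put $d:=L\cdot C\geq0$. The same terminology applies to any lc pair with reduced boundary.

If $(X,B)\notin\cS'$, then it is plt near $B$. Its non-klt locus is then a disjoint union of smooth curves, all of whose indices are finite, and of isolated points.

\begin{definition}\label{def:depth}
Set $\dep(X,B):=\infty$ if $(X,B)\in\cS'$. Otherwise, $\dep(X,B)$ is the sum of the depths of the connected components of the non-klt locus, defined as follows. An isolated point has depth $0$ if it is simple elliptic, and depth $1$ otherwise. A curve has depth
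\[
k:=\sum_{i=1}^r(m_i-1)-\gamma,
\]
where $\gamma$ is given by the table below.
\end{definition}

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lcl}
\toprule
signature&$\gamma$&lower bound for $d$\\
\midrule
$g\geq1$&$0$&$\frac12$\\
$g=0$, $r\geq4$&$3$&$\frac12-\frac1{k+1}$\\
$(m_1,m_2,m_3)$, $m_1\geq3$&$5$&$\frac13-\frac1{k+2}$\\
$(2,m_2,m_3)$, $m_2\geq5$&$6$&$\frac3{10}-\frac1{k+2}$\\
$(2,4,m)$&$6$&$\frac14-\frac1{k+3}$\\
$(2,3,m)$&$7$&$\frac16-\frac1{k+5}$\\
\bottomrule
\end{tabular}
\end{center}

The last column follows from the convexity of $1/x$. A rational curve has $k\geq2$, and every curve has $d\geq\frac16-\frac1{k+5}$ and $d\geq\frac1{42}$.

The signatures with finite indices and $d=0$ are $(1;)$, $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$. For these, the formula for $k$ gives the depth of the corresponding isolated point. Among signatures with finite indices and $d\geq0$, lowering indices cannot decrease $\gamma$, so it strictly decreases $k$. If $d>0$ and $k>0$, then some index can be lowered by one while keeping $d\geq0$ and $\gamma$ unchanged.

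\subsection{Toric divisors}

At a plt point of index $m$ on a boundary curve $C\subset S$, the exceptional locus of the minimal resolution is a chain $E_1,E_2,\dots$, with $C$ meeting $E_1$. We call it an \emph{arm}, and write $m/q=[e_1,e_2,\dots]$ with $e_i=-E_i^2$. The point contributes $q/m$ to $C^2$, and
\begin{equation}\label{eq:alpha}
a(E_1,S,(1-t)C)=\frac{1+tq}{m}.
\end{equation}
Take $C=(1,0)$ and $E_1=(0,1)$ in the toric local model. Every divisor over the point with $a(F,S,C)<1$ is toric. For $F=(x,y)$ we have $a(F,S,C)=y/m$, and $F\cdot C=1/y$ on the extraction of $F$.

Now let $C_1=(1,0)$ and $C_2=(0,1)$ cross normally at a smooth point $P$ of a model of a stable pair $(X,B)$. The extraction of $F=(x,y)$ has $F^2=-\frac1{xy}$. The numbers $a(F,X,B)$ extend to a homogeneous piecewise linear function $a(x,y)\geq0$. Extract the rays along which it bends, obtaining $Y$. As we cross such a ray $F=(x,y)$ from $C_1$ towards $C_2$,
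\begin{equation}\label{eq:bend}
\text{the gradient of $a$ changes by }(L_Y\cdot F)\,(y,-x).
\end{equation}
Hence $a$ is concave, superadditive and nondecreasing. If $C_1$ is an lc place with index $m$ at $P$, then
\begin{equation}\label{eq:slope}
a(x,y)\leq y/m,\quad\text{with equality for }x\gg y.
\end{equation}
The same holds at a singular toric crossing, with $y=\det(C_1,F)$.

\section{Depth and accumulation points}

\begin{proposition}\label{prop:approx}
Let $k\geq0$ be an integer and let $\dep(X,B)\geq k+1$. Then $(X,B)$ dominates stable pairs of depth at least $k$ whose volumes are smaller than, and arbitrarily close to, $L^2$.
\end{proposition}

\begin{proof}
Let $F$ be an exceptional divisor with $a(F,X,B)<1$. On a log resolution containing $F$, take as boundary the sum of $B$ and all exceptional curves other than $F$. Its log canonical ring consists of the forms in $R(X,B)$ with $A_F\geq1$. If this pair is of log general type, denote its ample model by $(X_F,B_F)$. It is dominated by $(X,B)$, and $L_F^2<L^2$. We choose $F$ according to three cases.

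\emph{Case 1. The depth is finite, and a component $C$ of $B$ has positive depth.} Choose an index $m$ that can be lowered as explained after Definition~\ref{def:depth}. At that point take $F=(s,m-1)$, primitive with $s\gg0$, and let $\pi\colon Y\to X$ extract it. Then
\[
K_Y+B=L-\tfrac1mF=\pi^*(L-\eta C)+\eta C,\qquad \eta=\frac1{m\,\ord_F(C)}.
\]
As $s\to\infty$ we have $\eta\to0$, so $L-\eta C$ is ample on $X$. Thus $K_Y+B$ is positive on all curves other than $C$. It is nonnegative on $C$, whose index $m$ has become $m-1$. Its ample model has depth $\dep(X,B)-1$ and volume at least $(L-\eta C)^2$.

In the other two cases we fix a zero-dimensional non-klt center $x$. Let $Y\to X$ be a log resolution over $x$ and an isomorphism elsewhere. Choose an effective exceptional $\bQ$-divisor $G$, as small as we like, such that $H:=L-G$ is ample on $Y$.

\emph{Case 2. The depth is finite, and $x$ has depth one.} There is an lc place $C$ over $x$ that crosses a curve $C'$ with $a(C',X,B)<1$. Take $F=(s,1)$ at this crossing. Then $a(F,X,B)<1$, and $\ord_F(G)\geq1$ for $s\gg0$. Sections of multiples of $H$ therefore satisfy $A_F\geq1$, so $H\leq L_F\leq L$ on a common resolution. Thus $L_F^2\geq H^2$, and the lc places and differents away from $x$ are unchanged.

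\emph{Case 3. The point $x$ lies on $B$.} Some component $C$ of $B$ crosses another lc place at a point $P\in Y$ over $x$. Fix $m\gg0$, and let $\pi$ extract a primitive $F=(s,m)$ at $P$, where $C=(1,0)$. The divisor
\[
H_s:=\pi^*H-F=\pi^*(H-\tfrac1sC)+\tfrac1sC
\]
has degree $H\cdot C-\frac1m>0$ on $C$, so it is ample for $s\gg0$. Hence $H_s\leq L_F\leq L$ and $L_F^2\geq H^2-\frac1{sm}$. Moreover, $C$ remains an lc place with $L_F\cdot C>0$, and its different at $P$ is at least $1-\frac1m-G\cdot C$. So its index at $P$ is as large as we wish.
\end{proof}

\begin{lemma}\label{lem:mono}
Suppose that $(X',B')$ has finite depth and dominates $(X,B)$. Let $C$ be an lc place of $(X',B')$ with nonzero different. If $C$ is not an lc place of $(X,B)$, or if its two differents are not equal, then $\dep(X,B)<\dep(X',B')$.
\end{lemma}

\begin{proof}
Work on a common log resolution containing $C$, and put $N:=L'-L\geq0$. By the connectedness lemma, the components of the non-klt locus of $(X',B')$ correspond to the connected components $T$ of the union of its lc places on this resolution. Every lc place of $(X,B)$ is one of $(X',B')$, and its different drops by the restriction of $N$.

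If $T$ lies over a curve, it is irreducible. Suppose that $T$ lies over a point and contains an lc place $C_0$ of $(X,B)$. Then $0\leq L\cdot C_0=-N\cdot C_0$, so $N$ is disjoint from $C_0$. Passing to adjacent components, we find that $N$ is disjoint from $T$.

Thus each $T$ either disappears or survives with the same or a smaller signature, and no other non-klt center appears. The component containing $C$ has positive depth, and it either disappears or loses depth.
\end{proof}

\begin{proposition}\label{prop:limit}
Let $(X_i,B_i)$ be stable pairs with volumes $v_i\to v$ and $v_i\neq v$. For infinitely many $i$, there is a stable pair $(X_i',B_i')$ of volume $v$ with
\[
\dep(X_i',B_i')\geq\dep(X_i,B_i)+1,
\]
where $\infty+1=\infty$. If all components of $B_i$ have geometric genus at most one, the same holds for $B_i'$.
\end{proposition}

\begin{proof}
\emph{Step 1. Construct the pairs.} By the DCC, $v>0$. Take $(Z_i,D_i)$ as in Theorem~\ref{thm:bounded}(2). Its lc places are the components of $D_i$ and the toric divisors over the crossings, and we identify them for different $i$. Let $\Sigma_i$ be the set of those with $a(F,X_i,B_i)\geq1$. All divisors that are not lc places have $a(F,Z_i,D_i)\geq1$. Hence $R(X_i,B_i)$ consists of the forms in $R(Z_i,D_i)$ with $A_F\geq1$ for all $F\in\Sigma_i$.

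By a diagonal argument, we may assume that each $F$ lies in $\Sigma_i$ for all large $i$ or for no large $i$. Let $\Sigma_\infty$ be the set of divisors of the first kind. At each crossing it has finitely many minimal vectors for the componentwise order. Let $\Sigma$ consist of these and of the components of $D_i$ lying in $\Sigma_\infty$. We may assume that $\Sigma\subseteq\Sigma_i$ for all $i$.

Blow up crossings in the family until $\Sigma$ appears. Let $Z_i'$ be the resulting fibers, and let $D_i'$ be the reduced total transform of $D_i$ with the curves of $\Sigma$ removed. Then $R(X_i,B_i)\subseteq R(Z_i',D_i')$. For a form with logarithmic poles along $D_i$, the function $A_{(x,y)}$ is nondecreasing. Thus all forms in $R(Z_i',D_i')$ satisfy $A_F\geq1$ for $F\in\Sigma_\infty$.

Fix a small rational $\epsilon>0$. Only finitely many $F$ satisfy $a(F,Z_i',(1-\epsilon)D_i')<1$, and for large $i$ those lying in $\Sigma_i$ lie in $\Sigma_\infty$. Therefore
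\[
R(Z_i',(1-\epsilon)D_i')\subseteq R(X_i,B_i)\subseteq R(Z_i',D_i')\qquad(i\gg0).
\]
The volumes of the outer pairs do not depend on $i$, by Theorem~\ref{thm:bounded}(3). Letting $i\to\infty$ and then $\epsilon\to0$, we obtain $\vol(K_{Z_i'}+D_i')=v$. Let $(X_i',B_i')$ be the ample model of $(Z_i',D_i')$.

For large $i$, an irrational component of $B_i'$ is a component of $D_i$ outside $\Sigma_i$. It therefore lies in $B_i$ or is exceptional over the lc surface $X_i$. This proves the assertion on genera.

\emph{Step 2. Compare the depths.} We may assume that the pairs $(X_i',B_i')$ have finite depth. Write $a_i'$ for their log discrepancies. By Theorem~\ref{thm:bounded}(1), these lie in $\frac1I\bZ$ for some $I$ independent of $i$. As $v_i\neq v$, there is $F_i\in\Sigma_i$ with $a_i'(F_i)<1$. In particular $F_i\notin\Sigma_\infty$, so no divisor occurs infinitely often among the $F_i$. We may thus assume that $F_i=(x_i,y_i)$ lies over a fixed crossing $P$, with $x_i\geq y_i\geq1$ and $x_i\geq I^2$.

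Since $x_ia_i'(1,0)<1$, the curve $C=(1,0)$ is an lc place of $(X_i',B_i')$. Let $m'$ be its index at $P$. We claim that $y_i<m'$. If $a_i'(1,1)=0$, then $a_i'$ vanishes on the cone by concavity, and $m'=\infty$. Otherwise $y_ia_i'(1,1)<1$ gives $y_i<I$, so $x_i\geq Iy_i$. The function $a_i'(x,1)$ is concave and nondecreasing, with values in $\frac1I\bZ\cap[0,1]$ at the integers. It is therefore constant for $x\geq I$. Thus $y_i/m'=a_i'(F_i)<1$, as claimed.

On the other hand, if $C$ is an lc place of $(X_i,B_i)$, its index at $P$ is at most $y_i$, by \eqref{eq:slope} and $F_i\in\Sigma_i$. Lemma~\ref{lem:mono} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
For $\cC=\{0,1\}$, call every stable pair \emph{admissible}. For $\cC=\{0\}$, call a stable pair admissible if its boundary components have geometric genus at most one. This is equivalent to the same condition on all lc places, so it passes to dominated pairs.

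The volume of an admissible pair lies in the closure of $\Vol(2,\cC)$. Indeed, for $\cC=\{0\}$, a counterexample of minimal volume would have depth zero by Proposition~\ref{prop:approx}. But an admissible pair of depth zero has $B=0$.

For finite $k$, the two inclusions now follow by induction from Propositions~\ref{prop:approx} and~\ref{prop:limit}. By Theorem~\ref{thm:bounded}(1), the finite depths of pairs of a fixed volume are bounded. This gives the case $k=\infty$.
\end{proof}

\section{A lower bound}

In this section, $(X,B)$ is a stable pair of finite depth $k\geq1$.

\begin{proposition}\label{prop:disconnected}
If the non-klt locus is disconnected, then $L^2>\mu_k$.
\end{proposition}

\begin{proof}
Let $Y\to X$ extract one lc place $Z$ over each isolated non-klt point, chosen as follows. For the signatures $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$ there is only one choice, and $Z^2\in\frac12\bZ\cup\frac13\bZ$. Otherwise choose a curve of positive canonical degree on the minimal resolution. It is an lc place, and $-Z^2=K_Y\cdot Z\geq1$.

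The surface $Y$ is klt, and $L=K_Y+Z_1+\dots+Z_u$ with $u\geq2$ disjoint curves. We choose $Z_1$ to correspond to a component of smallest depth. Put $Z':=Z_2+\dots+Z_u$ and $d_i:=L\cdot Z_i$.

\emph{Step 1. Show that $|nL-Z'|\neq\emptyset$ for some $n\in\{4,6\}$.} On a log resolution of $(Y,\sum Z_i)$, let $T$ be the sum of the lc places, let $T_1$ be its connected component containing $Z_1$, and put $M:=\lceil(n-1)L\rceil$. By Kawamata--Viehweg vanishing, every section of $(K+T+M)|_T$ lifts. It suffices to find a nonzero section on $T_1$, since we can extend it by zero on $T-T_1$, lift it, and push it down to $Y$.

If $Z_1$ lies over a point, then $nK_X$ is Cartier there for $n=4$ or $6$, and a local generator gives the section. Otherwise $T_1=Z_1$, and we need a section of $K_{Z_1}+M|_{Z_1}$. It exists if $g\geq1$, as $M\cdot Z_1>0$. If $g=0$, then
\[
M\cdot Z_1=(n-1)(r-2)-\sum_i\lfloor(n-1)/m_i\rfloor.
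\]
This is at least $2$ for $n=4$ if $r\geq4$ or $m_2\geq4$, and for $n=6$ in the other cases.

\emph{Step 2. Bound the volume by local terms.} Write $nL\sim\sum_{i\geq2}j_iZ_i+R$, where $j_i\geq1$ and $R\geq0$ contains no component of $Z'$. Let $h\colon Y\to Y'$ be a minimal model of the big divisor $K_Y+Z_1+\frac78Z'$, and put $L':=h_*L$. By Theorem~\ref{thm:gaps}(1), $(Y',\sum Z_i)$ is lc.

Every positive-dimensional fiber of $h$ contains an $L$-positive curve. Otherwise it would be a single $Z_i$ with $(L-\frac18Z')\cdot Z_i\geq0$. So $h^*L'-L$ is effective and its support is the exceptional locus. It follows that no $Z_i$ is contracted and that $d_i':=L'\cdot Z_i\geq d_i$, with equality only if $h$ is an isomorphism near $Z_i$.

Put $f_i:=R\cdot Z_i\geq0$, computed on $Y'$. The divisor $P:=L'-\frac18Z'$ is nef, and $h^*P\leq L-\frac18Z'$. Hence
\begin{equation}\label{eq:local}
L^2\geq\frac18L\cdot Z'+\frac1nP\cdot\sum_{i\geq2}j_iZ_i
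=\sum_{i\geq2}\Bigl(\frac{d_i}8+\frac{Q_i}{8n}\Bigr),\quad Q_i:=(8j_i-n)d_i'+f_i.
\end{equation}

\emph{Step 3. Show that $Q_i\geq n/12$, and that $Q_i\geq n/9$ if $d_i'\geq\frac1{15}$.} We omit $i$ and use the signature of $Z$ on $Y'$. At a point of finite index $m$, the curve $Z$ generates the local class group $\bZ/m$, and $R\sim nL'-jZ$ locally. So this point contributes at least $1/m$ to $f$ unless $\gcd(n,m)$ divides $j$.

If $d'=0$, then $Q=-jZ^2\geq j/3$. This suffices unless $n=6$, $j=1$ and the signature is $(3,3,3)$ or $(2,3,6)$. In that case $f\geq1$. Now assume that $d'>0$. We may assume that $g=0$, as otherwise $d'\geq\frac12$.

Let $j=1$ and $n=6$. A point of index $2$ contributes at least $\frac32$ to $Q+4$, and a point of larger index at least $\frac85$. Either $r\geq4$, or $r=3$ and at most one index is $2$. Hence $Q\geq\frac7{10}$.

Let $j=1$ and $n=4$. Either $d'\geq\frac19$, or some index is $2$ and $f\geq\frac12$, or the signature is $(3,3,4)$ and $f\geq\frac14$. In each case $Q\geq\frac49$.

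Let $j\geq2$. The inequality $Q\geq(16-n)d'$ proves both claims if $d'\geq\frac1{20}$. Only $(2,3,7)$ and $(2,3,8)$ remain. If $j\geq4$, then $Q\geq\frac{26}{42}$. If $j=3$, then $f\geq\frac12$. If $j=2$ and $n=6$, then $Q\geq\frac{10}{42}+\frac13$. Finally let $j=2$ and $n=4$. For $(2,3,8)$ we have $Q\geq\frac12$. For $(2,3,7)$, the integer $21f=2-42Z^2$ is odd, so $Q\geq\frac27+\frac1{21}=\frac13$.

\emph{Step 4. Conclude.} Each summand in \eqref{eq:local} is at least $\frac{d_i}8+\frac1{96}$. Hence $L^2\geq\frac1{42}$ if $u\geq4$, or if $u=3$ and $d_2+d_3>0$. If $u=3$ and $d_2=d_3=0$, then $k\leq3$ and $L^2\geq\frac1{48}$.

If $u=2$ and $Z_2$ has depth $k_2$, then $k\leq2k_2$ and $d_2\geq\frac16-\frac1{k_2+5}$. For $k_2\leq2$, $k_2\in\{3,4\}$, $k_2\in\{5,6\}$ and $k_2\geq7$, we obtain the respective lower bounds
\[
\tfrac1{96}>\mu_4,\qquad \tfrac1{64}>\mu_8,\qquad \tfrac1{45}>\mu_{12},\qquad \tfrac7{288}>\tfrac1{42}.\qedhere
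\]
\end{proof}

\begin{proposition}\label{prop:connected}
Suppose that the non-klt locus is connected, and that it is not a curve of signature $(2,3,m)$ with $m\geq9$ or $(2,4,m)$ with $m\geq12$. Then $L^2\geq\mu_k$, and the inequality is strict if $k\geq4$.
\end{proposition}

\begin{proof}
For $k\leq2$ apply Theorem~\ref{thm:known}. For $k\geq3$ the non-klt locus is the irreducible curve $B$. We use $L^2\geq\tau d$, Theorem~\ref{thm:gaps}(2) and the table in Section~2.

Suppose that $\tau=\frac1{13}$, so that all indices are at most $5$. If $k=3$, then $d\geq\frac1{10}$. If $4\leq k\leq8$, then $d\geq\frac13-\frac1{k+2}$. If $k\geq9$, then $r\geq4$ and $d\geq\frac25$. In each case $d/13>\mu_k$.

Suppose that $\tau\geq\frac1{11}$. If $k=3$, then $d\geq\frac1{24}$ and $L^2\geq\mu_3$. If $4\leq k\leq8$, then $L^2\geq\frac{k-1}{44(k+3)}>\mu_k$. If $k\geq9$, then $d\geq\frac3{10}-\frac1{k+2}$. Since $\frac3{110}-\frac1{42}>\frac1{17^2}$, we obtain
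\[
L^2-\mu_k>\frac1{17^2}+\frac1{(k+5)^2}-\frac1{11(k+2)}\geq\frac2{17(k+5)}-\frac1{11(k+2)}>0.\qedhere
\]
\end{proof}

\section{Examples with the minimal volumes}

For $m\geq9$, put $d:=\frac16-\frac1m$. For $m\geq14$, let $M$ be the largest odd integer less than $m$. The definition of $\mu_k$ becomes
\begin{equation}\label{eq:target}
7\mu_{m-5}=d+\theta_m,\qquad
\theta_m:=\begin{cases}0&\text{if }9\leq m\leq13,\\ \frac{M-7}{mM}&\text{if }m\geq14.\end{cases}
\end{equation}
Note that $\theta_m\leq\frac1{30}$, because $M(M+1)-30(M-7)=(M-14)(M-15)\geq0$.

\begin{proposition}\label{prop:examples}
For every $k\geq1$, some stable pair of depth at least $k$ has volume $\mu_k$.
\end{proposition}

\begin{proof}
For $k\leq2$ this follows from Theorems~\ref{thm:known} and~\ref{thm:criterion}. For $k=3$ take
\[
X=(z^2+x^5+xy^3+t^2y=0)\subset\bP(6_x,8_y,11_t,15_z),\qquad B=(t=0).
\]
The surface is well formed, and $X$ and $B$ are quasismooth, so $(X,B)$ is plt. We have $L=\mathcal O_X(1)$, $L^2=\frac1{264}$ and $L\cdot B=\frac1{24}$. The only signature of degree $\frac1{24}$ is $(2,3,8)$, which has depth $3$.

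Let $m=k+5\geq9$. On $S=\bP(1,2,3)$ consider the curves
\begin{equation}\label{eq:model}
B=(x_1=0),\qquad E=(x_3^2=x_2^3+x_1^2x_2^2).
\end{equation}
They cross at one smooth point, $E$ has a node, and $K_S+\frac67(B+E)\equiv0$. Let $Y\to S$ extract the following set $\Sigma_m$ of toric divisors over the node:
\[
\begin{array}{ll}
\{(14-m,m-7),\ (1,6)\}&\text{if }9\leq m\leq13,\\[2pt]
\{(\frac{M+5}2,1),\ (5,2),\ (2,5)\}&\text{if $m\geq15$ is odd},\\[2pt]
\{(\frac{M+5}2,1),\ (5,2),\ (2,5),\ (1,\frac{M+5}2)\}&\text{if $m\geq14$ is even}.
\end{array}
\]
Then
\[
L_Y:=K_Y+B+\Bigl(1-\frac1m\Bigr)E\equiv\frac17B+\Bigl(\frac17-\frac1m\Bigr)E+\sum_{F=(x,y)\in\Sigma_m}\frac{x+y-7}7F.
\]
The right side is effective, so nefness can be tested on $B$, $E$ and $\Sigma_m$.

Adjunction gives $L_Y\cdot B=d>0$. The polygonal line from $(m,0)$ through $\Sigma_m$ to $(0,m)$ is strictly convex. It is the level set $a=1$ of the log discrepancy function, so $L_Y\cdot F>0$ for $F\in\Sigma_m$.

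Write $a=\frac xm+\lambda_1y$ near $(1,0)$ and $a=\lambda_2x+\frac ym$ near $(0,1)$. In the three cases, $(\lambda_1,\lambda_2)$ equals
\[
\Bigl(\frac2m,\frac{m-6}m\Bigr),\qquad\Bigl(\frac{m-3}{2m},\frac{m-5}{2m}\Bigr),\qquad\Bigl(\frac{m-4}{2m},\frac{m-4}{2m}\Bigr).
\]
By \eqref{eq:bend},
\[
L_Y\cdot E=1-\frac6m-\sum_F(x+y)L_Y\cdot F=1-\frac4m-\lambda_1-\lambda_2=0.
\]
Thus $L_Y$ is nef, and $7L_Y^2=d+\sum(x+y-7)L_Y\cdot F$. By \eqref{eq:bend}, a divisor with $x+y>7$ has $L_Y\cdot F=\frac1M-\frac1m$. There are $m-M$ of them, each with $x+y-7=\frac{M-7}2$ when $m-M=2$ is counted in the degree: explicitly, the sum is
\[
\frac{M-7}2\cdot\frac2{mM}\quad(m\text{ odd, one such divisor}),\qquad
2\cdot\frac{M-7}2\cdot\frac1{mM}\quad(m\text{ even, two such divisors}).
\]
In all cases the sum equals $\theta_m$, so $L_Y^2=\mu_{m-5}$. The ample model contracts $E$. It is a stable pair $(U_m,B_m)$ whose boundary has signature $(2,3,m)$.
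\end{proof}

\section{Pairs of signature $(2,3,m)$ or $(2,4,m)$}

Throughout this section, $(X,B)$ is a plt stable pair with $B$ irreducible, of signature $(2,3,m)$ with $m\geq9$ or $(2,4,m)$ with $m\geq12$. Its depth is $k=m-5$ or $k=m-3$, respectively. Let $p$ be the point of index $m$, and let $d:=L\cdot B$.

\begin{theorem}\label{thm:series}
We have $L^2\geq\mu_k$. Equality holds only if the signature is $(2,3,m)$ and $(X,B)\simeq(U_m,B_m)$.
\end{theorem}

\subsection{The MMP with scaling of the boundary}

Run a $K_X$-MMP with scaling of $B$:
\[
X=X_0\to X_1\to\dots\to X_l,\qquad 0=t_0<t_1\leq\dots\leq t_{l+1}=\tau.
\]
Each step contracts one curve, which meets $B$ and differs from $B$. The divisor $L_i:=K_{X_i}+B$ is ample. For $t\in[t_i,t_{i+1}]$, the pullback $P_t$ of $L_i-tB$ is nef and satisfies $P_t\leq L-tB$.

Let $d_i:=L_i\cdot B$ and $b_i:=B^2$, computed on $X_i$. Then $\phi(t):=P_t\cdot B=d_i-tb_i$ on $[t_i,t_{i+1}]$. We have $\tau b_i\leq d_i$, since $B$ is nef on $X_i$ whenever $b_i\geq0$. Also $L^2-td\geq L\cdot P_t\geq\tau B\cdot P_t$. Hence
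\begin{equation}\label{eq:phi}
L^2\geq td+\tau\phi(t),\qquad \phi(t)\geq d_i(1-t/\tau)\qquad(t_i\leq t\leq t_{i+1}).
\end{equation}

If $t_i<\frac16$, then $(X_i,B)$ is lc by Theorem~\ref{thm:gaps}(1). The $i$-th step then raises the index exactly at those points of the normalization of $B$ that lie on the contracted curve. We call the step a \emph{jump} if it raises the index at a point other than $p$. For signature $(2,3,m)$, the first jump gives $d_i\geq d+\frac1{12}$.

\subsection{The rank-one model}

Assume in this subsection that $\tau<\frac17$. By Theorem~\ref{thm:gaps}(2), $\tau\geq\frac1{11}$. The surface $W:=X_l$ is a Mori fiber space. Its base is a point, since otherwise $B$ would have degree $2/(1-\tau)\notin\bZ$ on a general fiber. Thus $\rho(W)=1$, $K_W+(1-\tau)B\equiv0$ and $d_l=\tau b_l$.

Write $a(F):=a(F,W,(1-\tau)B)$. Theorem~\ref{thm:gaps}(3), applied to the extraction of $F$, shows that
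\begin{equation}\label{eq:seventh}
a(F)\geq\tfrac17\qquad\text{for all }F\neq B.
\end{equation}
An lc place of $(W,B)$ on the minimal resolution $\tilde W$ has $a(F)\leq\tau$. So $(W,B)$ is plt at the singular points of $W$. By Theorem~\ref{thm:gaps}(3), the curve $B\subset W$ is smooth or has one node.

Let $\beta$ be the self-intersection of $B$ on $\tilde W$. Let $\alpha_i$ be the value of $a$ on the first curve of the $i$-th arm. By \eqref{eq:alpha}, $1-\alpha_i\geq\frac{1-\tau}2>\frac37$.

Call an arm \emph{long} if its index $m'$ is at least $9$. For a long arm of type $m'/q$, let $E$ be the first curve, and put $e:=-E^2$ and $\alpha:=a(E)$. From $\frac17\leq\alpha<\frac{7+q}{7m'}$ we obtain $m'-q\leq6$, and
\begin{equation}\label{eq:long}
\alpha<\tfrac5{21},\qquad 0<\alpha-\tau<\tfrac19.
\end{equation}
Moreover, the arm has a second curve $E_2$, and $e=2$ unless $m'/q$ is $9/4$ or $11/5$. In these two cases $e=3$, $E_2^2=-2$ and $\alpha<\frac{11}{63}$.

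\begin{lemma}\label{lem:nodal}
If $B\subset W$ is nodal, then $L^2>\mu_k$.
\end{lemma}

\begin{proof}
\emph{Step 1. Pass to an anticanonical model.} As $d_l>0$, there is at least one arm. Adjunction on $\tilde W$ gives $\tau\beta=\sum(1-\alpha_i)>0$. By Lemma~\ref{lem:anti}, $\tilde W$ maps to a weak del Pezzo surface $S$ of degree $\beta$ with $B\sim-K_S$. The first curves of the arms have degree one, so $\beta\leq8$. All other components of the crepant boundary on $S$, apart from $B$, are $(-2)$-curves.

If there is only one arm, then $\beta\leq6$. Indeed, its first curve and the $(-2)$-curves support a divisor numerically equivalent to $\tau B$. For $\beta\geq7$ there is at most one $(-2)$-curve, and this configuration is negative definite.

\emph{Step 2. Rule out a long arm.} Suppose that there is one. Then $\beta\geq6$ by \eqref{eq:long}. There is no other arm, because $\frac{16}{21}+\frac37>\frac87$. By the Hodge index theorem, $E$ is a $(-1)$-curve on $S$, and the $(-2)$-curves $G$ that meet it do so transversally at distinct points, once each. Adjunction on $E$ shows that their coefficients $c_G=1-a(G)$ add up to $1+\tau-\alpha>\frac67$. By \eqref{eq:seventh} there are at least two of them.

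On $\tilde W$, the curve $E$ meets the rest of the boundary at only one point outside $B$. Blowing up a point of $E$ lowers the local intersection number of $E$ with the rest of the crepant boundary by $\alpha$. There are $e-1$ such blow-ups in $\tilde W\to S$. Hence $c_G\leq(e-1)\alpha$ for one of the curves $G$. Adjunction on $G$ gives $2c_G\geq1-\alpha$. So $\alpha\geq\frac1{2e-1}$, which contradicts the upper bounds for $\alpha$.

\emph{Step 3. Estimate the volume.} By Step 2, the point $p$ maps to the node. Let $n$ be the index on $X$ at the other preimage of the node. For $h\colon X\to W$, write $h^*L_l=L+N$ and $h^*B=B+G$. Then $0\leq N\leq\tau G$ and $L^2=\tau d_l-L\cdot N$.

The parts of these divisors over a point $w\in W$ satisfy $L\cdot N_w\leq\tau L\cdot G_w=\tau N_w\cdot B$. The numbers $N_w\cdot B$ add up to $d_l-d$, and the node contributes $\frac1m+\frac1n$. The curves $F=(x,y)$ of $X$ over the node are toric by \eqref{eq:trace}, and have coefficient one in $N$. Take the branch of $p$ as $(1,0)$. By \eqref{eq:bend} and \eqref{eq:slope}, $\sum xL\cdot F=\frac1m$ and $x\geq n$. So $L\cdot N_w\leq\frac1{mn}$ at the node, and
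\begin{equation}\label{eq:nodal}
L^2\geq\tau\Bigl(d+\frac1m+\frac1n\Bigr)-\frac1{mn}.
\end{equation}

Write the signature as $(2,m_0,m)$, so that $n\in\{1,2,m_0\}$. If $m\geq11$ or $n=m_0$, then $\tau\geq\frac1{11}$ and \eqref{eq:nodal} give $L^2\geq\frac1{22}-\frac1{m_0m}$. This exceeds $\frac1{42}$ when $m_0m\geq48$. For $m_0=3$ and $m\geq9,10,11,14$, it is at least
\[
\tfrac5{594}>\mu_4,\qquad\tfrac2{165}>\mu_5,\qquad\tfrac1{66}>\mu_8,\qquad\tfrac5{231}>\mu_{10},
\]
respectively.

It remains to treat $m\in\{9,10\}$ and $n\leq2$. We have $d_l\geq\frac16+\frac1n$ and $\tau=d_l/b_l\geq d_l/(\beta+d_l)$. If $d_l\geq1$, then $\tau\geq\frac19$ and \eqref{eq:nodal} gives $L^2\geq\frac1{54}$. Otherwise $n=2$ and there is only one arm, so $\tau\geq\frac1{10}$ and $L^2\geq\frac1{90}$. Both bounds exceed $\mu_5$.
\end{proof}

Rank-one exceptional pairs with one large coefficient were classified by Abe \cite{Abe} and Kudryavtsev \cite{Kud}. We need only the following property, which we prove directly.

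\begin{lemma}\label{lem:smooth}
If $B\subset W$ is smooth, then $\beta\leq-1$. In particular, $b_l\leq1+d_l$.
\end{lemma}

\begin{proof}
The arm over $p$ is long, and we keep the notation $E,E_2,e,\alpha$ for it. Since $b_l\leq\beta+d_l+2$, the second assertion follows from the first. Also $b_l>7d_l$, so $\beta>6d_l-2$.

\emph{Step 1. Rule out $\beta\geq2$.} Contract $(-1)$-curves disjoint from $B$ on $\tilde W$ as long as possible. The divisor $K+B$ is not nef, so we reach $\bP^2$ with $B$ a conic, or $\mathbb F_n$ with $B$ a section. The first case contradicts $E\cdot B=1$.

On $\mathbb F_n$, the crepant boundary has degree $2$ on a fiber, so it has at least two horizontal components besides $B$. Each meets $B$ at most once. As $B^2\geq2$, this forces $n=0$ and $B$ of bidegree $(1,1)$, and all other boundary components are rulings. Consider the projection for which $E$ is horizontal. The other horizontal rulings have coefficients greater than $\frac37$ whose sum is $\tau+\alpha$. This is impossible, as $0<\tau+\alpha<\frac8{21}$.

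\emph{Step 2. Describe the case $\beta\in\{0,1\}$.} Here $d_l<\frac12$. The signature $(2,2,3,9)$ has degree $\frac59$, so there are exactly three arms. If $\beta=1$, blow up the point where $B$ meets an arm other than that of $E$, and add the new curve to that arm. We get a smooth surface $Z$ on which $B$ is a fiber of a ruling. The first curves $E,E',E''$ of the arms are disjoint sections, and their log discrepancies satisfy
\[
\alpha+\alpha'+\alpha''=1.
\]

A degenerate fiber contains a multiple $(-1)$-curve or two reduced ones. So we can always contract a vertical $(-1)$-curve meeting at most one of the three sections. This gives a morphism $Z\to\bP^1\times\bP^1$ under which they become constant sections. Let $V_j\neq B$ be the fibers of the product with $v_j:=a(V_j)<1$. Then $\sum(1-v_j)=1+\tau$. All curves on $Z$ have $a\leq1$, so all exceptional curves of this morphism are toric over crossings of the $V_j$ with the sections.

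Call such a crossing \emph{cut} if some curve of $Z$ over it is not exceptional over $W$. For $E'\cap V_j$, this gives $x\alpha'+yv_j=1$ with positive integers $x,y$. The arms lie over distinct points of $W$, so at least two crossings on each $V_j$ are cut.

Let $V_0$ be the fiber over which $E_2$ lies, and let $(x_j,1)$ be the neighbor of $E$ over $V_j$. Then $e=\sum x_j$. For $j\ne0$ this neighbor is not exceptional over $W$, so $1-v_j=x_j\alpha$. Hence
\[
v_0=s\alpha-\tau,\qquad s:=\sum_{j\neq0}x_j=e-x_0.
\]
By \eqref{eq:seventh} and \eqref{eq:long}, $s\in\{2,3\}$.

Suppose that $s=e$ and $E_2^2=-2$. Then $V_0=E_2$. Its other two crossings are cut, so its neighbor over each of them is the divisor $(1,1)$. As the arm is a chain, one of these neighbors is not exceptional over $W$. After relabeling,
\begin{equation}\label{eq:star}
\alpha'=1-v_0,\qquad\alpha''=v_0-\alpha.
\end{equation}

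\emph{Step 3. Rule out $s=3$.} In this case $e=3$, and \eqref{eq:star} gives $\alpha'=1+\tau-3\alpha>3\alpha$ and $\alpha''=2\alpha-\tau$. Take $j\neq0$. The crossing $E'\cap V_j$ cannot be cut, so $E''\cap V_j$ is cut. Since $v_j\geq1-3\alpha>\frac{10}{21}$, the equation $x\alpha''+yv_j=1$ has $y=1$. Thus $\alpha''=x_j\alpha/x$. As $\alpha<\alpha''<2\alpha$, we get $\alpha''=\frac32\alpha$. Then $\alpha=2\tau\geq\frac2{11}>\frac{11}{63}$, a contradiction.

\emph{Step 4. Rule out $s=2$.} The arm cannot begin with two $(-2)$-curves, since \eqref{eq:star} would give $\alpha''=\alpha-\tau<\frac17$. Hence $m'<3(m'-q)$, so $m'-q\geq4$ and $\alpha<\frac4{21}$.

Take $j\neq0$. We may assume that $E''\cap V_j$ is cut. Then $\alpha''\leq2\alpha$ and $\alpha'\geq1-3\alpha>2\alpha$. So $E'\cap V_j$ is not cut, and the arm of $E'$ continues into this fiber. The neighbor $(x,1)$ of $E'$ over $V_0$ is therefore not exceptional over $W$, and
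\[
x\alpha'=1-v_0=1-2\alpha+\tau.
\]
If $x=1$, then $\alpha''=\alpha-\tau<\frac17$. If $x\geq2$, then $4\alpha+\tau\geq1$. Both are impossible.
\end{proof}

\subsection{Two explicit models}

We now drop the assumption on $\tau$. In this subsection the signature is $(2,3,m)$, and we fix $i$ such that
\begin{equation}\label{eq:hyp}
t_i<\tfrac16,\qquad b_i>\tfrac13,\qquad\text{none of the first $i$ steps is a jump.}
\end{equation}
Then $X\to X_i$ is an isomorphism away from the image of $p$. At that point $B$ is smooth, and $(X_i,B)$ is either plt or of dihedral type. In the dihedral case the resolution graph is a chain starting at $B$, with two $(-2)$-curves attached to its last curve.

On the minimal resolution of $X_i$, let $\beta:=B^2$ and let $A$ be the $(-2)$-curve over the point of index $2$. Let $\kappa$ be the contribution of $p$ to $b_i$. Log canonicity gives $\kappa\leq1$.

\begin{lemma}\label{lem:A2}
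Assume \eqref{eq:hyp}, and let the point of index $3$ be of type $\frac13(1,2)$. Then $L^2\geq\mu_{m-5}$, with equality only for $(U_m,B_m)$.
\end{lemma}

\begin{proof}
\emph{Step 1. Identify the model.} From $b_i=\beta+\frac76+\kappa$ we get $\beta\geq-1$. Blow up the point of $B$ over $p$ until $B^2=-1$, and let $E$ be the curve over $p$ that meets $B$. Let $G_1,G_2$ be the arm of index $3$. Then $A+2B+G_1$ is a fiber of a ruling with section $G_2$.

In all other fibers, contract the components disjoint from $G_2$. The result is obtained from $\mathbb F_2$ by blowing up a point off the negative section and then the node of the new fiber. This is the minimal resolution of $S=\bP(1,2,3)$, and $B=(x_1=0)$.

The rational curve $E$ has $E\cdot B=1$ and avoids the singular points of $S$. So it is anticanonical, and it is nodal or cuspidal. All other curves exceptional over $X_i$ are contracted on $S$. Hence every curve on $S$ except $E$ is a curve on $X$, and $S\setminus(B\cup E)$ is of log general type. If $E$ were cuspidal, this open set would be $\mathbb A^2\setminus(x_3^2=x_2^3)$, which is covered by $\mathbb G_m$-orbits. So $E$ is nodal, and in suitable coordinates we have the model \eqref{eq:model}.

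\emph{Step 2. Express the volume.} Put $c:=a(E,X,B)$, so that $L_S\equiv(1-6c)B$. By \eqref{eq:trace}, $c\leq\frac1m$. Let $\Sigma$ be the set of curves on $X$ exceptional over $S$. None of them lies over a singular point of $S$, so by \eqref{eq:trace} they are toric over the node or over $B\cap E$. The surface $X$ is obtained by extracting $\Sigma$ and contracting $E$. Put $\ell_F:=L\cdot F>0$ for $F\in\Sigma$.

At $B\cap E$ take $B=(1,0)$. By \eqref{eq:bend} and \eqref{eq:slope}, the elements $(x,y)$ of $\Sigma$ over this point satisfy
\begin{equation}\label{eq:corner}
y\geq m,\qquad\sum x\ell_F=\frac1m-c.
\end{equation}
Put $\nu:=\sum y\ell_F$, summed over the same divisors. At the node, write $a=cx+\lambda_1y$ near $(1,0)$ and $a=\lambda_2x+cy$ near $(0,1)$. As in Proposition~\ref{prop:examples}, the relations $L\cdot E=0$ and $K_S+\frac67(B+E)\equiv0$ give
\begin{equation}\label{eq:balance}
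\lambda_1+\lambda_2+\nu=1-4c,\qquad 7L^2=d+\Theta,\quad\Theta:=\sum_{F\in\Sigma}(x+y-7)\ell_F.
\end{equation}
Every element of $\Sigma$ has $x+y\geq7$. Otherwise it lies over the node and has $xy\leq6$, and \eqref{eq:trace} on its extraction gives
\[
L^2\leq\frac{(1-6c)^2}6-\frac{(1-(x+y)c)^2}{xy}\leq0.
\]
By \eqref{eq:target}, we must prove that $\Theta\geq\theta_m$. The involution $x_3\mapsto-x_3$ exchanges the branches of the node. In the equality case it therefore suffices to show that $\Sigma=\Sigma_m$ up to this exchange.

\emph{Step 3. The case $m\leq13$.} We have just seen that $\Theta\geq0$. If $\Theta=0$, then all of $\Sigma$ lies over the node and on the line $x+y=7$, and $c=\frac1m$. Let $(x_1,y_1)$ and $(x_2,y_2)$ be the first and last elements. There are no others, since $a$ bends at every element. Now \eqref{eq:balance} reads $\frac1{y_1}+\frac1{x_2}=1+\frac1{m-7}$. So $\{y_1,x_2\}=\{1,m-7\}$, as required.

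\emph{Step 4. The case $m\geq14$.} Put $\sigma_j:=\lambda_j-\frac{1-5c}2$, so that $\sigma_1+\sigma_2+\nu=c$.

Suppose that $\sigma_1>0$, and let $F=(x,y)$ be the first element of $\Sigma$ over the node. If $y\geq2$, then $1=cx+\lambda_1y\geq5c+2\lambda_1>1$. So $y=1$. If $x=6$, then $\lambda_1=1-6c$ and $\lambda_2\leq2c$, whence $1=a(6,1)\leq13c<1$. Thus $N:=2x-5$ is an odd integer with $N\geq9$, and $\sigma_1=\frac{1-Nc}2$.

Let $\xi=c+\ell_F$ be the first component of the gradient of $a$ just after $F$. If $F$ is the last element over the node, then $\xi=\frac{1-c}x>\frac1N$. Otherwise the next element $(x',y')$ has $y'\geq2$, because $\xi>0$, and
\[
\xi=\frac{y'-1}{xy'-x'}\geq\frac{y'-1}{(x+1)(y'-1)+x-6}\geq\frac1N,
\]
with equality only for $(x',y')=(5,2)$. Therefore $F$ contributes at least
\begin{equation}\label{eq:contribution}
(x-6)\Bigl(\frac1N-c\Bigr)=\Bigl(1-\frac7N\Bigr)\sigma_1
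\end{equation}
to $\Theta$. The same argument applies to the other branch if $\sigma_2>0$.

Suppose that $N\leq M-2$ for such a branch. Then \eqref{eq:contribution} is at least $\psi(N)/(2m)$, where $\psi(N):=(M+1-N)(1-7/N)$. The function $\psi$ is concave. At $N=9$ and $N=M-2$ it exceeds $2(1-7/M)$; these inequalities amount to $M^2-17M+63>0$ and $M^2-9M-28>0$, which hold for $M\geq13$. So $\Theta>\theta_m$.

Otherwise $N\geq M$ for each branch with $\sigma_j>0$. By \eqref{eq:corner}, the divisors over $B\cap E$ contribute at least $\frac1m-c+(1-\frac7m)\nu$. Hence
\[
\Theta\geq\Bigl(1-\frac7M\Bigr)\Bigl(\frac1m-c+\nu+\max\{\sigma_1,0\}+\max\{\sigma_2,0\}\Bigr)\geq\theta_m.
\]

If equality holds, then $c=\frac1m$, $\nu=0$ and $\sigma_1,\sigma_2\geq0$. A branch with $\sigma_j>0$ begins with $(\frac{M+5}2,1),(5,2)$ and has $\sigma_j=\frac{m-M}{2m}$. So there is one such branch if $m$ is odd, and there are two if $m$ is even. All remaining elements lie on $x+y=7$, so a branch with $\sigma_j=0$ begins with $(5,2)$. This gives $\Sigma_m$.
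\end{proof}

\begin{lemma}\label{lem:third}
Assume \eqref{eq:hyp}, and let the point of index $3$ be of type $\frac13(1,1)$. Then $L^2>\mu_{m-5}$, or else $d_i=\frac16$ and $b_i=\frac56$.
\end{lemma}

\begin{proof}
\emph{Step 1. Construct a ruling.} Let $G$ be the $(-3)$-curve. As $b_i=\beta+\frac56+\kappa$, either $\beta\geq0$, or $\beta=-1$ and $\kappa>\frac12$. We seek a resolution of $X_i$ on which $B^2=-1$, and on which the curve $E_1$ over $p$ meeting $B$ is a $(-2)$-curve with exactly one exceptional neighbor $E$.

If $\beta\geq0$, blow up the point of $B$ over $p$ until $B^2=-1$, and then blow up the other crossing on the last exceptional curve. If $\beta=-1$, use the minimal resolution. With $e_1=-E_1^2$ we have $\kappa\leq1/(e_1-1)$ for both types of point, so $e_1=2$. This resolution has the required form unless $E_1$ is the fork of a dihedral graph. In that case $\kappa=1$, so $d_i=\frac16$ and $b_i=\frac56$. We exclude this case from now on.

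The divisor $f:=A+2B+E_1$ is a fiber of a ruling with section $E$ and bisection $G$. Contracting $B,A,G$ turns $E_1$ into a cuspidal curve of arithmetic genus one and self-intersection $4$. Apply Lemma~\ref{lem:anti} to it, and blow up $G,A,B$ again. We obtain a smooth surface $S$ with
\[
-K_S\sim f+G,\qquad K_S^2=1,\qquad E^2=-1.
\]
Apart from $A,G,E_1,E$, any curve on $S$ exceptional over $X_i$ is disjoint from $f+G$, so it is a vertical $(-2)$-curve.

\emph{Step 2. Determine the fibers.} The degenerate fibers other than $f$ consist of $(-2)$-curves disjoint from $G$ and of $(-1)$-curves meeting $G$ once. Call the number of components minus one the \emph{length} of a fiber. As $\rho(S)=9$, these lengths add up to $5$. There are two possible shapes:
\begin{enumerate}
\item[(A)] a reduced chain with a $(-1)$-curve at each end;
\item[(D)] a chain of double curves starting with a $(-1)$-curve, with two reduced $(-2)$-curves attached to its last curve.
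\end{enumerate}
The double cover $G\to\bP^1$ is ramified at $f$ and at each fiber of shape (D). So there is at most one fiber of shape (D).

Write $c(C):=1-a(C,X,B)\leq1$. By the neighbors of a component of these fibers we mean the adjacent components, together with $E$ if $E$ meets it. We apply \eqref{eq:trace}. For a $(-2)$-curve $R$, the values of $c$ on its neighbors add up to at least $2c(R)$. A $(-1)$-curve is a curve on $X$, so it has $c=0$ and positive degree. As $c(G)=\frac23$, the values on its neighbors add up to more than $\frac13$.

In a fiber of shape (A), the section $E$ cannot meet an end. Otherwise $c\leq0$ on the chain by convexity, and the condition at the other end fails. Let $E$ meet the component $V$, at distances $j\leq j'$ from the ends. If $j'\geq3$, convexity gives $c(V)>1$. If $(j,j')=(1,2)$, it gives $c(E)>1$. So the length $j+j'$ is $2$ or $4$.

By parity there is a fiber of shape (D), of length $3$ or $5$. For length $5$, convexity gives $c>1$ on the fork. Thus there are exactly two fibers,
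\[
C_1+V+C_2\quad\text{and}\quad R_1+2R_2+R_3+2C_3,\qquad E\cdot V=E\cdot R_1=1,
\]
where the $C_j$ are $(-1)$-curves. We have $c(R_2)>\frac13$. If $c(R_3)=0$, then $c(E)\geq3c(R_2)>1$. So neither $R_2$ nor $R_3$ is a curve on $X$.

\emph{Step 3. Show that $\tau\geq\frac15$.} Contract $A,G,E_1,V,R_1,R_2,R_3$ to obtain $\bar S$. On this surface,
\[
-K_{\bar S}\sim2B,\qquad B^2=\tfrac13,\qquad B\cdot E=\tfrac12,\qquad E^2=\tfrac34.
\]
By the Hodge index theorem $3B\equiv2E$, so $K_{\bar S}+\frac45(B+E)\equiv0$. Every curve on $\bar S$ except $E$ is a curve on $X$. With $\epsilon:=a(E,X,B)$ we have $L_{\bar S}\equiv\frac12B-\epsilon E$, and \eqref{eq:trace} gives $\epsilon\leq\frac2m\leq\frac29$.

It suffices to show that $a(F,\bar S,\frac45(B+E))\geq1$ for each curve $F\subset X$ exceptional over $\bar S$. By \eqref{eq:trace}, such a curve is toric over one of the three singular points on $E$. Put $s:=\ord_F(E)$.

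Over $B\cap E$ we have $\ord_F(B)\geq\frac12$, and \eqref{eq:slope} gives $2s\geq m\geq9$. So the log discrepancy $\frac15(\ord_F(B)+s)$ is at least $1$.

The other two points are Du Val, of index $n\in\{2,4\}$. There $a(F,\bar S,B+E)=j/n$ with $0<j<n$, and $s+j/n$ is a positive integer. Suppose that $j/n+s/5<1$. If $j\geq2$, the only primitive solutions are $R_2$ and $R_3$, which were excluded. If $j=1$, then $s\leq\frac32$ for $n=2$, and $s\leq\frac{11}4$ for $n=4$. Applying \eqref{eq:trace} to $E$ on the extraction of $F$, we get
\[
\frac{1-3\epsilon}4\geq1-\frac1n-s\epsilon.
\]
This forces $\epsilon\geq\frac14$, a contradiction.

Hence $L^2\geq d/5$. For $m\leq13$ this exceeds $\mu_{m-5}=d/7$. For $m\geq14$ we have $m^2-21m+105>0$, and so $d/5>\frac1{42}-\frac1{m^2}>\mu_{m-5}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:series}}

\begin{proof}
\emph{Case 1: $\tau<\frac17$.} By Lemma~\ref{lem:nodal}, we may assume that $B\subset W$ is smooth. Lemma~\ref{lem:smooth} gives $7d_l<b_l\leq1+d_l$, so $d_l<\frac16$. The signature on $W$ is therefore $(2,3,m')$, or $(2,4,m')$ with $9\leq m'\leq11$. In either case the signature on $X$ is $(2,3,m)$.

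In the first case there is no jump, and $b_l>7d>\frac13$. Since $d_l<\frac16$, Lemmas~\ref{lem:A2} and~\ref{lem:third} give the result.

In the second case $\tau\geq\frac{d_l}{1+d_l}\geq\frac5{41}$ and $d\leq\frac5{66}$. Let the $i$-th step raise the index $3$ to $4$. Continuity of $\phi$ gives $1/t_i=12(b_i-b_{i-1})$. The local contributions to $b_i$ and $b_{i-1}$ show that this number is an integer prime to $6$. It exceeds $7$, so $t_i\leq\frac1{11}$. By \eqref{eq:phi},
\[
L^2\geq\tau d+\frac{\tau-t_i}{12}\geq\frac{5d}{41}+\frac1{12}\Bigl(\frac5{41}-\frac1{11}\Bigr)>\frac d7=\mu_k.
\]

\emph{Case 2: $\tau\geq\frac17$.} Now $L^2\geq d/7$. For $(2,4,m)$ this is at least $\frac1{42}$, so let the signature be $(2,3,m)$.

If $m\leq13$, then $d/7=\mu_k$. In the equality case the pseudo-effective divisor $L-\frac17B$ has $L$-degree zero. So $B\equiv7L$ and $b_0=7d>\frac13$. Lemmas~\ref{lem:A2} and~\ref{lem:third} apply with $i=0$, and show that $(X,B)\simeq(U_m,B_m)$.

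Let $m\geq14$. If the first jump occurs at a time $t_i<\frac3{35}$, then \eqref{eq:phi} gives
\[
7L^2\geq7t_id+\Bigl(d+\frac1{12}\Bigr)(1-7t_i)>d+\frac1{30}\geq7\mu_k.
\]
Otherwise choose $i$ with $t_i<\frac3{35}\leq t_{i+1}$. None of the first $i$ steps is a jump, and
\begin{equation}\label{eq:final}
7L^2\geq d_i+\frac3{35}(7d-b_i).
\end{equation}
By Lemmas~\ref{lem:A2} and~\ref{lem:third}, we may assume that $(d_i,b_i)=(\frac16,\frac56)$ or $b_i\leq\frac13$. In the first case, the right side of \eqref{eq:final} is
\[
\frac16-\frac{21-m}{35m}>\frac16-\frac7{mM}=7\mu_k.
\]
In the second case, \eqref{eq:final} gives the following lower bounds for $7L^2-d$.
\begin{itemize}
\item If $m\geq16$, the bound is $\frac{19}{560}>\frac1{30}\geq\theta_m$.
\item If $m=15$, the bound is $\frac{11}{350}>\frac2{65}=\theta_{15}$.
\item If $m=14$ and $i>0$, then $d_i-d\geq\frac1{210}$. The bound is $\frac1{30}>\frac3{91}=\theta_{14}$.
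\item If $m=14$ and $i=0$, the local contributions show that $21b_0$ is an integer prime to $21$. So $b_0\leq\frac5{21}$, and the bound is $\frac9{245}>\theta_{14}$.
\end{itemize}
By \eqref{eq:target}, $L^2>\mu_k$ in all these cases.
\end{proof}

\section{Proofs of Theorems~\ref{thm:volume} and~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
A pair of infinite depth has volume at least $\frac1{42}$, by Theorem~\ref{thm:known}(3). A pair of finite depth $k'\geq k$ has volume at least $\mu_{k'}\geq\mu_k$, by Propositions~\ref{prop:disconnected} and~\ref{prop:connected} and Theorem~\ref{thm:series}. If $k\geq4$ and the volume is $\mu_k$, then $k'=k$, and the same results identify the pair with $(U_{k+5},B_{k+5})$. Proposition~\ref{prop:examples} shows that every bound is attained.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorems~\ref{thm:criterion} and~\ref{thm:volume}, no element of $\Vol^{(k)}(2,\{0,1\})$ is smaller than $\mu_k$. For $k\geq2$, the pairs in Proposition~\ref{prop:examples} have rational boundary, so $\mu_k\in\Vol^{(k)}(2,\{0\})$. For $k=1$ this membership is Theorem~\ref{thm:known}(1). This proves the first assertion.

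Consequently, every infinite accumulation point is at least $\lim\mu_k=\frac1{42}$. For each $k\geq1$, the closed set $\Vol^{(k)}(2,\{0\})$ contains $\mu_j$ for all $j\geq k$, so it contains $\frac1{42}$. Hence $\frac1{42}$ is the smallest infinite accumulation point of both volume sets.
\end{proof}

\end{document}
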